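\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\pmod #1{\ ({\rm{mod}}\ #1)}
\def\Z{\mathbb Z}
\newcommand{\res}[1]{\langle #1\rangle_p}
\newcommand{\hyp}[3]{{}_2F_1\bigg[\begin{matrix}#1&#2\\ &#3\end{matrix}\bigg|\,1\bigg]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $p$-adic Gauss identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao and Pan expressed the truncated series
$\sum_{k=0}^{p-1}(\alpha)_k(\beta)_k/(1)_k^2$ modulo $p^2$ through the $p$-adic
gamma function, for every odd prime $p$ and all $p$-adic integers $\alpha,\beta$.
We prove their theorem, and its three-parameter extension, from one telescoping
sum and the fact that the nonzero residues modulo $p$ add up to zero. The proof
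needs no derivatives, no Taylor expansion of $\Gamma_p$ and no classical
summation theorem, and it treats the two cases of the theorem together. It also
sharpens the modulus.
\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_0=1$ and $(x)_k=x(x+1)\cdots(x+k-1)$ for $k\geq1$. Gauss' identity
\cite[Theorem 2.2.2]{AAR} is the evaluation
\begin{equation}\label{gauss}
\hyp{\alpha}{\beta}{\gamma}:=\sum_{k=0}^{\infty}\frac{(\alpha)_k(\beta)_k}{(\gamma)_k\,k!}
=\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)},
\qquad \Re(\gamma-\alpha-\beta)>0.
\end{equation}
Its arithmetic counterparts concern the {\it truncated series}
$$
\hyp{\alpha}{\beta}{\gamma}_n:=\sum_{k=0}^{n}\frac{(\alpha)_k(\beta)_k}{(\gamma)_k\,k!}.
$$

Let $p$ be an odd prime and $\Z_p$ the ring of $p$-adic integers. For $x\in\Z_p$,
let $\res{x}$ be the element of $\{0,1,\ldots,p-1\}$ congruent to $x$ modulo $p$.
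Settling conjectures of Rodriguez-Villegas, Mortenson \cite{Mo1,Mo2} obtained the
cases $\alpha=\frac12,\frac13,\frac14,\frac16$ (with $p\geq5$) of
\begin{equation}\label{sun}
\hyp{\alpha}{1-\alpha}{1}_{p-1}\equiv(-1)^{\res{-\alpha}}\pmod{p^2},
\end{equation}
and Z.-H. Sun \cite{Sun14} proved \eqref{sun} for all $p$-integral rational $\alpha$.

Morita's gamma function $\Gamma_p$ is the continuous function from $\Z_p$ to its
group of units such that $\Gamma_p(0)=1$ and
\begin{equation}\label{shift}
\frac{\Gamma_p(x+n)}{\Gamma_p(x)}=(-1)^n\prod_{\substack{0\leq j<n\\ p\,\nmid\, x+j}}(x+j)
\qquad(x\in\Z_p,\ n=0,1,2,\ldots);
\end{equation}
see \cite[Section 7.1]{Ro}. Nothing else about $\Gamma_p$ will be used.
Mao and Pan \cite[Theorem 1.1]{MP} showed that \eqref{sun} is an instance of a
$p$-adic form of \eqref{gauss}.

\begin{theorem}[Mao and Pan]\label{main}
Let $p$ be an odd prime, let $\alpha,\beta\in\Z_p$, and put $a=\res{-\alpha}$,
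$b=\res{-\beta}$. Then, modulo $p^2$,
$$
\hyp{\alpha}{\beta}{1}_{p-1}\equiv
\frac{\Gamma_p(1-\alpha-\beta)}{\Gamma_p(1-\alpha)\Gamma_p(1-\beta)}\cdot
\begin{cases}-1,&\text{if }a+b<p,\\
\alpha+\beta+a+b-p,&\text{if }a+b\geq p.\end{cases}
$$
\end{theorem}

The purpose of this note is to give a simpler proof. We know of three earlier
approaches.

Mao and Pan apply \eqref{gauss} at $\alpha=-a$ and differentiate it to find the
next Taylor coefficient. They then match $\Gamma'/\Gamma$ with
$\Gamma_p'/\Gamma_p$ by means of harmonic numbers. The case $a+b\geq p$ takes a
second computation.

Before them, Sun \cite[Theorem 4.1]{Sun14} had evaluated the same sum modulo
$p^2$, for rational parameters, in terms of binomial coefficients and harmonic
numbers. This is the work closest to ours. He iterates a recurrence that keeps
$\alpha+\beta$ fixed. In general it ends where only one parameter is divisible by
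$p$, and a harmonic sum must be evaluated there. Two further lemmas expand the
boundary term of the recurrence, and for $a+b\geq p$ there is a step at which that
term cannot be discarded. To reach Theorem \ref{main} from his formula, one must
still expand $\Gamma_p$.

Later, Pan, Tauraso and Wang \cite{PTW} established a local-global theorem for
supercongruences and reproved \eqref{sun} with its one-variable case. For $p>3$
their theorem can be used to reduce Theorem \ref{main} to the lines $\alpha=-a$
and $\beta=-b$. This route requires the terminating case of \eqref{gauss} on those
lines, and the Taylor expansion of $\Gamma_p$ in order to leave them.

Our idea is to move $\alpha$ and $\beta$ {\it separately}, in steps of $1$, until
{\it both} are multiples of $p$. Along this path every boundary term contains both
factors $\alpha+a$ and $\beta+b$, and so does every term but the first of the
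final sum. All these terms vanish modulo $p^2$ by inspection. There is no
exceptional step and no sum left to evaluate, and what remains is a finite
product which \eqref{shift} turns into gamma values.

The method of shifting a parameter to a multiple of $p$ by a recurrence is taken
from Sun \cite{Sun14,Sun22}. What we add is the choice of path and the resulting
product formula. The results are stated in Section 2 and proved in Sections 3
and 4. The transformation formulas in \cite{MP} are not considered here.

\section{Main results}

From now on $p$ is an odd prime, $\alpha,\beta,\gamma\in\Z_p$, and
$$
a=\res{-\alpha},\qquad b=\res{-\beta},\qquad c=\res{-\gamma},\qquad
u=\alpha+a,\qquad v=\beta+b.
$$
Thus $u,v\in p\Z_p$, so a congruence modulo $uv$ also holds modulo $p^2$.
If $0\leq k\leq c$ and $x\equiv\gamma\pmod p$, then $k!$ and $(x)_k$ are units of
$\Z_p$. This accounts for all the factorials in the denominators below.

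We first state the product formula, which has no gamma function and no cases.

\begin{theorem}\label{product}
If $a,b\leq c$, then
\begin{equation}\label{productc}
\hyp{\alpha}{\beta}{\gamma}_{c}\equiv
\frac{(\gamma-u-v)_{a+b}}{(\gamma-u)_a\,(\gamma-v)_b}\pmod{uv}.
\end{equation}
\end{theorem}

For example, let $m,n\geq0$ be integers, and round them down to multiples $m_0,n_0$
of $p$. With $(\alpha,\beta,\gamma)=(-m,-n,1)$ we get a truncated Vandermonde
convolution:
$$
\sum_{k=0}^{p-1}\binom mk\binom nk\equiv
\binom{m+n}{m}\bigg/\binom{m_0+n_0}{m_0}\pmod{p^2}.
$$

Rewriting \eqref{productc} in terms of $\Gamma_p$ gives the three-parameter theorem
of Mao and Pan \cite[Theorem 4.1]{MP}.

\begin{theorem}\label{general}
Suppose that $a,b\leq c$. Put $\varepsilon=1$ if $a+b\leq c$, and
$\varepsilon=\gamma+c-u-v$ if $a+b>c$. Then
\begin{equation}\label{generalc}
\hyp{\alpha}{\beta}{\gamma}_{c}\equiv\varepsilon\cdot
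\frac{\Gamma_p(\gamma)\Gamma_p(\gamma-\alpha-\beta)}
{\Gamma_p(\gamma-\alpha)\Gamma_p(\gamma-\beta)}\pmod{p^2}.
\end{equation}
\end{theorem}

Theorem \ref{main} is the case $\gamma=1$. Indeed, then $c=p-1$, the hypothesis
$a,b\leq c$ always holds, and $\Gamma_p(1)=-1$.

\section{Two auxiliary lemmas}

For $x,y\in\Z_p$, abbreviate
$$
F(x,y)=\sum_{k=0}^{c}\frac{(x)_k(y)_k}{(\gamma)_k\,k!}.
$$
The first lemma is a classical contiguous relation for the series \eqref{gauss},
with its boundary term kept.

\begin{lemma}\label{telescope}
For all $x,y\in\Z_p$,
$$
(\gamma-x)F(x-1,y)-(\gamma-x-y)F(x,y)=\frac{(x)_c\,(y)_{c+1}}{(\gamma)_c\,c!}.
$$
\end{lemma}

\begin{proof}
Let $T_k=(x)_k(y)_{k+1}/((\gamma)_k\,k!)$. The terms with $k=0$ contribute $y=T_0$
to the left side. For $1\leq k\leq c$, multiply the identity
$$
(\gamma-x)(x-1)-(\gamma-x-y)(x+k-1)=(x+k-1)(y+k)-k(\gamma+k-1)
$$
by $(x)_{k-1}(y)_k/((\gamma)_k\,k!)$. This shows that the terms of index $k$
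contribute $T_k-T_{k-1}$. The total is $T_c$.
\end{proof}

The second lemma is also known, and is usually read off from the Taylor expansion
of $\Gamma_p$ (cf.\ \cite[Section 4]{PTW}). The familiar argument for Babbage's
congruence $\binom{2p-1}{p-1}\equiv1\pmod{p^2}$ proves it directly.

\begin{lemma}\label{gammalemma}
If $x\in\Z_p$ and $s,t\in p\Z_p$, then
$$
\Gamma_p(x)\Gamma_p(x+s+t)\equiv\Gamma_p(x+s)\Gamma_p(x+t)\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $s$ is a positive integer divisible by $p$.
Applying \eqref{shift} with $n=s$, at $x+t$ and at $x$, gives
\begin{equation}\label{ratio}
\frac{\Gamma_p(x+t+s)\,\Gamma_p(x)}{\Gamma_p(x+t)\,\Gamma_p(x+s)}
=\prod_{\substack{0\leq j<s\\ p\,\nmid\, x+j}}\Big(1+\frac t{x+j}\Big)
\equiv1+t\sum_{\substack{0\leq j<s\\ p\,\nmid\, x+j}}\frac1{x+j}\pmod{t^2}.
\end{equation}
The terms of the last sum run $s/p$ times through the nonzero residues modulo $p$.
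As $p$ is odd, these cancel in pairs $\pm w$, so the sum is divisible by $p$.
\end{proof}

\section{The $p$-adic analogue of Gauss' identity}

\begin{proof}[Proof of Theorem \ref{product}]
Put $f(i,j)=F(u-i,v-j)$, so that the sum we want is $f(a,b)$. For $k\geq1$ the
product $(u)_k(v)_k$ is divisible by $uv$, whence
$$
f(0,0)\equiv1\pmod{uv}.
$$
Let $0\leq i<c$ and $0\leq j\leq c$. Then $u$ is one of the factors of $(u-i)_c$,
and $v$ is one of the factors of $(v-j)_{c+1}$. So Lemma \ref{telescope} gives
\begin{equation}\label{stepi}
f(i+1,j)\equiv\frac{\gamma-u-v+i+j}{\gamma-u+i}\cdot f(i,j)\pmod{uv},
\end{equation}
the denominator being a unit because $i<c$. Since $F$ is symmetric, for
$0\leq i\leq c$ and $0\leq j<c$ we likewise have
\begin{equation}\label{stepj}
f(i,j+1)\equiv\frac{\gamma-u-v+i+j}{\gamma-v+j}\cdot f(i,j)\pmod{uv}.
\end{equation}
Go from $(0,0)$ to $(a,0)$ by \eqref{stepi}, and then to $(a,b)$ by \eqref{stepj}.
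The numerators multiply to $(\gamma-u-v)_{a+b}$ and the denominators to
$(\gamma-u)_a(\gamma-v)_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $a+b<c+p$, a factor $\gamma-u-v+j$ of $(\gamma-u-v)_{a+b}$ is divisible by
$p$ precisely when $j=c$. That factor occurs if and only if $a+b>c$, and it then
equals $\varepsilon$. Hence \eqref{shift} gives
$$
\frac{(\gamma-u-v)_{a+b}}{(\gamma-u)_a\,(\gamma-v)_b}
=\varepsilon\cdot
\frac{\Gamma_p(\gamma-\alpha-\beta)}{\Gamma_p(\gamma-\alpha)\Gamma_p(\gamma-\beta)}
\cdot\frac{\Gamma_p(\gamma-u)\Gamma_p(\gamma-v)}{\Gamma_p(\gamma-u-v)}.
$$
By Lemma \ref{gammalemma} with $(x,s,t)=(\gamma,-u,-v)$, the last fraction is
congruent to $\Gamma_p(\gamma)$ modulo $p^2$. Now \eqref{generalc} follows from
\eqref{productc}.
\end{proof}

This completes the proof of Theorem \ref{main}.

Finally, we note that \eqref{generalc}, and with it Theorem \ref{main}, holds
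modulo $uv=(\alpha+a)(\beta+b)$. Since \eqref{productc} already has this modulus,
it suffices to prove Lemma \ref{gammalemma} modulo $st$. If $st=0$, its two sides
are equal. Otherwise we may assume by symmetry that $s\Z_p=p^r\Z_p$ and
$p^r\mid t$, so the required modulus is $p^rt$, which divides $t^2$. By continuity
we may replace $s$ by a positive integer divisible by $p^r$. The terms of the sum
in \eqref{ratio} then run equally often through all the units modulo $p^r$. These
again cancel in pairs, so the sum is divisible by $p^r$, as required.

\end{document}
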